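\documentclass[a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\R{\mathbb{R}}
\def\C{\mathbb{C}}
\def\Z{\mathbb{Z}}
\def\E{\mathcal{E}}
\def\tnu{\widetilde{\nu}}
\def\re{\operatorname{Re}}

\begin{document}

\title[Recovering a spatially varying order]{Nonlocal diffusion: recovering a spatially varying order from one exterior measurement}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A diffusion with long jumps is usually modelled by a fractional Laplacian of one fixed order. In a heterogeneous medium the order varies from point to point, and each point may carry a whole distribution of orders. The fractional Calder\'on problem asks what exterior measurements reveal about such a medium. Its theory has been developed for constant orders, and it rests on a unique continuation property that fails when the order varies.

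We solve the uniqueness problem for variable order in a homogeneous background. One nonnegative excitation, observed on an arbitrarily small exterior ball, determines an arbitrary measurable order function, a nonnegative bounded potential and the domain, in every dimension. The same is true for a measurable field of distributions of orders. With all excitations from a second small ball, the interior jump kernel is determined as well. The main tool is a uniqueness theorem for superpositions of a continuum of Riesz kernels. It has a single obstruction, a resonance between orders differing by $1/2$ in odd dimensions, and we show that this obstruction occurs.

\medskip
\noindent Keywords: fractional Calder\'on problem, variable order, distributed order, single measurement, entanglement principle.

\medskip
\noindent AMS subject classifications: 35R30, 35R11, 31B10, 60J76.
\end{abstract}

\maketitle

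\section{Introduction}

Consider a particle in $\R^n$ that moves by independent, rotationally symmetric jumps. When the jumps have finite variance, its density on large scales is governed by the Laplacian. When the jump density has a tail proportional to $|z|^{-n-2s}$ with $0<s<1$, the Laplacian is replaced by
\begin{equation}\label{eq:stable}
(-\Delta)^su(x)={\rm p.v.}\int_{\R^n}\big(u(x)-u(y)\big)\,j_s(x-y)\,dy,
\qquad j_s(z)=\frac{c_s}{|z|^{n+2s}},
\end{equation}
where $c_s=\pi^{-1-n/2}4^s\sin(\pi s)\Gamma(s+1)\Gamma(s+\frac n2)$. The order $s$ fixes the scaling between space and time, and it is a property of the material through which the particle moves.

A material need not be the same everywhere. This leads to the stable-like processes of Bass \cite{Bass}, whose order is a function $s(x)$, and to symmetric operators of variable order \cite{BBCK,DG}. A basic example has the jump kernel
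\begin{equation}\label{eq:varorder}
J(x,y)=j_{(s(x)+s(y))/2}(x-y).
\end{equation}
Several scaling laws may also be present at one place, and then one integrates over the order, as in the distributed order models of \cite{CGS}. Both effects are included if we take
\begin{equation}\label{eq:kernel}
J(x,y)=\int j_s(x-y)\,d\mu_{x,y}(s),\qquad
Lu(x)={\rm p.v.}\int_{\R^n}\big(u(x)-u(y)\big)J(x,y)\,dy,
\end{equation}
with probability measures $\mu_{x,y}=\mu_{y,x}$. The steady state in a bounded open set $\Omega$ with absorption $q$ satisfies
\begin{equation}\label{eq:model}
Lu+qu=0\ \text{ in }\Omega,\qquad u=f\ \text{ in }\R^n\setminus\Omega .
\end{equation}
The excitation $f$ is supported in a ball $O$, and one records $Lu$ on another ball $W$. Both balls lie outside $\Omega$. Up to sign, the record is the rate at which particles arrive in $W$.

This paper is concerned with recovering the order from that record. Section~\ref{sec:prelim} contains the assumptions and two formulas for the resolvent kernel of the Laplacian. Section~\ref{sec:direct} treats the direct problem. Section~\ref{sec:rep} represents the data through the resolvent and shows that the contributions of different orders can be separated. The inverse problem is solved in Section~\ref{sec:inverse}.

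\medskip

Much is known when the order is constant. Ghosh, Salo and Uhlmann \cite{GSU} proved that exterior measurements determine $q$, and Ghosh, R\"uland, Salo and Uhlmann \cite{GRSU} showed that one measurement is enough. Later and related work covers rough potentials and stability \cite{RS}, obstacles \cite{CLL}, fractional conductivities \cite{Covi} and Riemannian metrics \cite{FGKU}. The basis of the theory is a property going back to M.~Riesz \cite{Riesz}: if $u$ and $(-\Delta)^su$ vanish on the same open set, then $u=0$. For the kernel \eqref{eq:varorder} this property is false, even with a smooth order; see Proposition~\ref{prop:sign}.

The closest earlier results involve finitely many constant orders. They are the entanglement principles of Feizmohammadi, Krupchyk and Uhlmann \cite{FKU} on closed manifolds, and of Feizmohammadi and Lin \cite{FL} on $\R^n$. The latter says that if $\sum_{k=1}^N(-\Delta)^{s_k}u_k$ and all the $u_k$ vanish on an open set, then every $u_k$ is zero, provided the $u_k$ decay super-exponentially and the orders are non-resonant. A variable order usually takes a continuum of values, so these principles do not apply to it. Variable orders have been recovered when the fractional derivative acts in time \cite{KSY,HJK}. There the spatial operator is local, and time supplies a free parameter which \eqref{eq:model} lacks. We know of no uniqueness theorem for a nonconstant order in the fractional Calder\'on problem.

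Our main result is Theorem~\ref{thm:single}. For the kernel \eqref{eq:varorder}, with $s$ equal to a given constant outside $\Omega$ and $q\ge0$, it says that one measurement with $f\ge0$ determines $s$, $q$ and $\Omega$. The order is only assumed to be measurable and bounded away from $0$ and $1$. The dimension and the positions of $O$ and $W$ are arbitrary, and $f$ need not be known. The theorem also recovers a different distribution of orders at each point. Theorem~\ref{thm:many} uses all excitations in $O$. It removes the sign conditions and determines a general kernel \eqref{eq:kernel} on $\Omega\times\Omega$. Both follow from Theorem~\ref{thm:separation}, an entanglement principle for a continuum of orders and compactly supported measures.

The method comes from the work of Rundell and Zhang \cite{RZ} on a distributed derivative in time. They pass to the Laplace variable $z$, extract $\int z^\alpha\mu(\alpha)\,d\alpha$ from the data, and evaluate it at points $z_k$ for which the functions $\alpha\mapsto z_k^\alpha$ are complete by the Stone--Weierstrass theorem. (For other uses of such completeness arguments see \cite{BS,LS}.) We create the missing parameter by writing $j_s$ through the resolvent $(\kappa^2-\Delta)^{-1}$, using Balakrishnan's formula \cite{Bal}. The order then appears as $\kappa^{2s}$, but it is multiplied by a Green function that also depends on $\kappa$ and cannot be divided out. We therefore sample at the points $\kappa e^{i\pi k}$, $k\in\Z$, on the Riemann surface of the logarithm. Along this sequence the Green function changes in an explicit way, while $\kappa^{2s}$ produces the complete family $e^{2\pi iks}$. Two further devices are borrowed. Applying powers of the Laplacian to obtain vanishing moments is as in \cite{FGKU,FKU,FL}. Continuation around a branch point is a classical way to prove antilocality \cite{SG,GFR}.

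\section{Preliminary material}\label{sec:prelim}

Fix $n\ge1$ and an interval $S=[s_-,s_+]$ with $0<s_-<s_+<1$. Fix two open balls $O,W\subset\R^n$ with disjoint closures. Data given on arbitrary exterior open sets, even on the same one, include data of this kind.

\begin{assumption}\label{ass}
A \emph{medium} is a triple $(\Omega,\mu,q)$ with the following properties.
\begin{enumerate}
\item $\Omega$ is a nonempty bounded open set whose closure is disjoint from $\overline O\cup\overline W$, and $q\in L^\infty(\Omega)$ is real.
\item $\mu_{x,y}=\mu_{y,x}$ is a Borel probability measure on $S$, and $(x,y)\mapsto\int\varphi\,d\mu_{x,y}$ is measurable for each $\varphi\in C(S)$.
\item For each $x\in\Omega\cup O\cup W$, the measure $\mu_{x,y}$ is the same for all $y\in O\cup W$. We denote it by $\mu_x$.
\end{enumerate}
\end{assumption}

The last condition says that the two measuring devices sit in the same homogeneous material. No regularity is imposed on $\mu$ or on $\partial\Omega$.

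There are three standard ways to build $\mu$. In the first two, $s_0\in(s_-,s_+)$ is a given background order, and $\rho_x$ is a measurable family of probability measures on $S$ with $\rho_x=\delta_{s_0}$ for $x\notin\Omega$.
\begin{itemize}
\item[(M1)] \emph{Averaged orders:} $\mu_{x,y}$ is the image of $\rho_x\otimes\rho_y$ under $(\sigma,\tau)\mapsto(\sigma+\tau)/2$. The choice $\rho_x=\delta_{s(x)}$ gives \eqref{eq:varorder}.
\item[(M2)] \emph{Averaged kernels:} $\mu_{x,y}=(\rho_x+\rho_y)/2$.
\item[(M3)] \emph{Distributed order:} $\mu_{x,y}=\rho$ is independent of $(x,y)$, so that $L=\int(-\Delta)^s\,d\rho(s)$.
\end{itemize}

\begin{remark}\label{rem:models}
In each model, $\Omega$ and the measures $\mu_x$, $x\in\Omega$, determine $\rho$ and hence $J$. In (M1), $\mu_x$ is the image of $\rho_x$ under $\sigma\mapsto(\sigma+s_0)/2$. It is therefore carried by the interval $(S+s_0)/2$, whose length is less than $1/2$.
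\end{remark}

\subsection{The resolvent kernel}

Put $\ell=n/2-1$, and let $I_\ell,K_\ell$ be the modified Bessel functions. For $\kappa>0$ the kernel of $(\kappa^2-\Delta)^{-1}$ is
\[
G_\kappa(z)=(2\pi)^{-n/2}\,(\kappa/|z|)^{\ell}\,K_\ell(\kappa|z|).
\]
The behaviour of $K_\ell$ at zero and at infinity gives, for $0<d<d'$,
\begin{equation}\label{eq:Gbound}
0<G_\kappa(z)\le C\kappa^{-1}e^{-d\kappa/2},\qquad d\le|z|\le d',\quad\kappa>0,
\end{equation}
with $C=C(n,d,d')$. We also need the even entire function
\begin{equation}\label{eq:Psi}
\Psi(w)=(w/2)^{-\ell}I_\ell(w)=\sum_{m=0}^\infty\frac{(w/2)^{2m}}{m!\,\Gamma(m+n/2)} .
\end{equation}
It is a constant multiple of the mean of $e^{w\omega_1}$ over $\omega\in\mathbb S^{n-1}$, so $|\Psi(w)|\le Ce^{|\re w|}$.

\begin{lemma}\label{lem:bal}
For $z\ne0$, $s\in S$ and $m=0,1,2,\dots$,
\begin{equation}\label{eq:bal}
\begin{aligned}
\Delta^mj_s(z)&=\frac{\sin\pi s}{\pi^{1+n/2}}\,4^{s+m}\,\Gamma(s+m+1)\,\Gamma(s+m+\tfrac n2)\,|z|^{-n-2s-2m}\\
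&=\frac{2\sin\pi s}{\pi}\int_0^\infty\kappa^{2s+2m+1}G_\kappa(z)\,d\kappa .
\end{aligned}
\end{equation}
\end{lemma}

\begin{proof}
The first equality follows by induction from
$\Delta|z|^{-n-2t}=4(t+1)(t+\frac n2)|z|^{-n-2t-2}$.
The second is \eqref{eq:mellin} with $a=2s+2m+2+\ell$.
\end{proof}

\begin{lemma}\label{lem:monodromy}
The function $g(\zeta,z)=G_{e^\zeta}(z)$ extends continuously to $\C\times(\R^n\setminus\{0\})$ and is entire in $\zeta$. For $\kappa>0$ and $k\in\Z$,
\begin{equation}\label{eq:monodromy}
g(\log\kappa+i\pi k,z)=G_\kappa(z)+b_k\,\kappa^{n-2}\,\Psi(\kappa|z|).
\end{equation}
The constants $b_k$ depend only on $n$ and $k$, and $b_1\neq0$. If $n$ is even, then $b_k=kb_1$. If $n$ is odd and $k$ is even, then $b_k=0$.
\end{lemma}

\begin{proof}
The function $K_\ell$ is holomorphic on the Riemann surface of the logarithm, which gives the extension. Multiply \eqref{eq:cont}, with $w=\kappa|z|$, by $(2\pi)^{-n/2}e^{i\pi k\ell}(\kappa/|z|)^\ell$. Since
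$(\kappa/|z|)^\ell I_\ell(\kappa|z|)=2^{-\ell}\kappa^{n-2}\Psi(\kappa|z|)$,
we obtain \eqref{eq:monodromy} with
\[
b_k=-\pi i\,(2\pi)^{-n/2}\,2^{-\ell}\,e^{i\pi k\ell}\,\frac{\sin\pi k\ell}{\sin\pi\ell}.
\]
For even $n$, $\ell$ is an integer, and the product of the last two factors is to be read as its limit $(-1)^\ell k$. For odd $n$, $\ell$ is half an odd integer, and $\sin\pi k\ell=0$ for even $k$.
\end{proof}

\section{Existence, uniqueness and positivity}\label{sec:direct}

Fix a medium. Since $c_s$ is bounded above and below on $S$, we have
\begin{equation}\label{eq:Jbound}
C^{-1}\min_\pm|x-y|^{-n-2s_\pm}\le J(x,y)\le C\max_\pm|x-y|^{-n-2s_\pm}.
\end{equation}
Define
\[
\E_0(u,v)=\frac12\iint\big(u(x)-u(y)\big)\big(v(x)-v(y)\big)J(x,y)\,dx\,dy,
\]
and $\E(u,v)=\E_0(u,v)+\int_\Omega quv\,dx$. Let $H$ be the Hilbert space of real $u\in L^2(\R^n)$ with $\E_0(u,u)<\infty$. By \eqref{eq:Jbound}, $H^{s_+}(\R^n)\subset H\subset H^{s_-}(\R^n)$ with continuous inclusions. Let $H_\Omega$ be the closure of $C_c^\infty(\Omega)$ in $H$. Functions on $\Omega$ are always extended by zero.

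The form $\E$ on $H_\Omega$ is densely defined, closed and bounded below in $L^2(\Omega)$. It therefore defines a self-adjoint operator $L_\Omega$, and $L_\Omega$ determines the form \cite[Chapter~VI]{Kato}. The inclusion $H_\Omega\subset L^2(\Omega)$ is compact, so the spectrum of $L_\Omega$ is discrete.

\begin{definition}
A medium is \emph{regular} if $0$ is not an eigenvalue of $L_\Omega$, and \emph{coercive} if all eigenvalues are positive. A weak solution of \eqref{eq:model} with $f\in C_c^\infty(O)$ is a function $u\in f+H_\Omega$ with $\E(u,\phi)=0$ for all $\phi\in H_\Omega$.
\end{definition}

A medium with $q\ge0$ is coercive, because for $v\in H_\Omega$
\[
\E_0(v,v)\ge\int_\Omega v(x)^2\int_OJ(x,y)\,dy\,dx\ge c\|v\|_{L^2}^2 .
\]
For a regular medium write $R=L_\Omega^{-1}$. This operator is bounded, self-adjoint and injective on $L^2(\Omega)$, and so it has dense range.

\begin{lemma}\label{lem:positive}
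Let the medium be coercive and let $h\in L^2(\Omega)$. If $h\ge0$, then $Rh\ge0$. If $h\ge c$ for a constant $c>0$, then $Rh>0$ almost everywhere in $\Omega$.
\end{lemma}

\begin{proof}
We first check that $v^-=\max(-v,0)$ belongs to $H_\Omega$ whenever $v$ does. For $v\in C_c^\infty(\Omega)$ this follows by mollification, since $H^1(\R^n)\subset H$. In general take $v_k\in C_c^\infty(\Omega)$ converging to $v$ in $H$. Then $v_k^-$ is bounded in $H$ and tends to $v^-$ in $L^2$. It thus converges weakly in $H$, and $v^-\in H_\Omega$.

Let $h\ge0$ and $v=Rh=v^+-v^-$. The integrand of $\E_0(v^+,v^-)$ is nonpositive, so
\[
0\le\int_\Omega hv^-\,dx=\E(v,v^-)\le-\E(v^-,v^-).
\]
Coercivity gives $v^-=0$.

Now let $h\ge c$. For $h'\in L^\infty(\Omega)$, the first part shows that $|Rh'|\le c^{-1}\|h'\|_\infty Rh$. Hence all such $Rh'$ vanish almost everywhere on $\{Rh=0\}$. These functions are dense in $L^2(\Omega)$, so that set is null.
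\end{proof}

For $f\in C_c^\infty(O)$ put
\begin{equation}\label{eq:T}
Tf(x)=\int_OJ(x,y)f(y)\,dy=\int_O\int_Sj_s(x-y)\,d\mu_x(s)\,f(y)\,dy,\qquad x\in\Omega .
\end{equation}

\begin{theorem}[The direct problem]\label{thm:direct}
For a regular medium and $f\in C_c^\infty(O)$, problem \eqref{eq:model} has the unique weak solution $u=f+RTf$. On $W$ we have $Lu=-\Lambda f$ in the weak sense, where
\begin{equation}\label{eq:data}
\Lambda f(y)=\int_{\Omega\cup O}\int_Sj_s(x-y)\,d\mu_x(s)\,u(x)\,dx,\qquad y\in W.
\end{equation}
If the medium is coercive, $f\ge0$ and $f\not\equiv0$, then $u>0$ almost everywhere in $\Omega$.
\end{theorem}

\begin{proof}
If $v,\phi\in H$ have supports at a positive distance from each other, then
\begin{equation}\label{eq:disjoint}
\E(v,\phi)=-\iint J(x,y)\,v(x)\,\phi(y)\,dx\,dy .
\end{equation}
Thus $\E(f,\phi)=-\int_\Omega (Tf)\phi\,dx$ for $\phi\in H_\Omega$, and $Tf\in L^\infty(\Omega)$. It follows that $f+v$ is a weak solution exactly when $L_\Omega v=Tf$. Formula \eqref{eq:data} is \eqref{eq:disjoint} with $v=u$ and $\phi\in C_c^\infty(W)$, together with Assumption~\ref{ass}(3). If $f\ge0$ and $f\not\equiv0$, then $Tf\ge c>0$ on $\Omega$ by \eqref{eq:Jbound}, and Lemma~\ref{lem:positive} applies.
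\end{proof}

\section{Representation of the data and separation of the orders}\label{sec:rep}

Formula \eqref{eq:data} suggests the following setting. Let $D\subset\R^n$ be compact, let $\nu$ be a finite signed Borel measure on $D\times S$, and put
\[
U(y)=\int_{D\times S}j_s(x-y)\,d\nu(x,s),\qquad y\notin D .
\]
This function is real analytic. \emph{In Lemmas \ref{lem:Phi}--\ref{lem:exterior} we assume that $U=0$ on a nonempty open set $V\subset\R^n\setminus D$.} Our aim is to show that $\nu=0$.

Write $d\tnu=\sin(\pi s)\,d\nu$. For a complex function $\varphi\in C(S)$ let $\nu_\varphi$ be the measure on $D$ given by
\[
\int\psi\,d\nu_\varphi=\int\psi(x)\varphi(s)\,d\tnu(x,s),\qquad\psi\in C(D).
\]
Products $\psi(x)\varphi(s)$ span a dense subspace of $C(D\times S)$, and $\sin\pi s>0$ on $S$. So it is enough to prove that $\nu_\varphi=0$ for every $\varphi$.

\subsection{The data in the resolvent variable}

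The function
\[
\Phi(y,\zeta)=\int_{D\times S}e^{2s\zeta}\,g(\zeta,x-y)\,d\tnu(x,s),\qquad y\notin D,
\]
is entire in $\zeta$ by Lemma~\ref{lem:monodromy}. It takes the place of the symbol $\int z^\alpha\mu(\alpha)\,d\alpha$ in \cite{RZ}.

\begin{lemma}\label{lem:Phi}
$\Phi(y,\zeta)=0$ for all $y\in V$ and $\zeta\in\C$.
\end{lemma}

\begin{proof}
Fix $y\in V$, and set $d=\operatorname{dist}(y,D)$ and $F(\kappa)=\kappa\,\Phi(y,\log\kappa)$. By \eqref{eq:Gbound}, $|F(\kappa)|\le Ce^{-d\kappa/4}$ for $\kappa>0$. Lemma~\ref{lem:bal} and Fubini's theorem give
\[
0=\Delta^mU(y)=\frac2\pi\int_0^\infty\kappa^{2m}F(\kappa)\,d\kappa,\qquad m=0,1,2,\dots
\]
The cosine transform $\int_0^\infty F(\kappa)\cos(t\kappa)\,d\kappa$ is holomorphic in the strip $|\operatorname{Im}t|<d/4$, and all its derivatives vanish at $t=0$. It is therefore zero, and so is $F$. Thus the entire function $\Phi(y,\cdot)$ vanishes on the real axis.
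\end{proof}

For $y\in V$ and $\varphi\in C(S)$ define
\[
A[\varphi](\kappa)=\int_D\Psi(\kappa|x-y|)\,d\nu_\varphi(x),\qquad
B[\varphi](\kappa)=\int_DG_\kappa(x-y)\,d\nu_\varphi(x).
\]
For fixed $y$ and $\kappa>0$ these are bounded linear functionals of $\varphi$. Let $e_k(s)=e^{2\pi iks}$. Taking $\zeta=\log\kappa+i\pi k$ in Lemma~\ref{lem:Phi} and using \eqref{eq:monodromy}, we obtain
\begin{equation}\label{eq:master}
B[\kappa^{2s}e_k](\kappa)+b_k\,\kappa^{n-2}A[\kappa^{2s}e_k](\kappa)=0,\qquad k\in\Z,\quad\kappa>0 .
\end{equation}
Here $\kappa^{2s}$ denotes the function $s\mapsto\kappa^{2s}$.

\begin{lemma}\label{lem:A}
If $A[\varphi](\kappa)=0$ for all $y\in V$ and $\kappa>0$, then $\nu_\varphi=0$.
\end{lemma}

\begin{proof}
All the coefficients in \eqref{eq:Psi} are nonzero. Hence $\int|x-y|^{2m}\,d\nu_\varphi(x)=0$ for every $m\ge0$ and $y\in V$. The left side is a polynomial in $y$, so it vanishes for all $y\in\R^n$. Summing the exponential series gives $\int e^{-|x-y|^2}d\nu_\varphi(x)=0$ for all $y$. The Fourier transform of a Gaussian has no zeros, and so $\nu_\varphi=0$.
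\end{proof}

\subsection{Separation of the orders}

Call a compact set $S'\subset S$ \emph{non-resonant} if no two of its points differ by $1/2$.

\begin{lemma}\label{lem:odd}
If $n$ is odd and $\nu$ is carried by $D\times S'$ with $S'$ non-resonant, then $\nu=0$.
\end{lemma}

\begin{proof}
Fix $y\in V$ and $\kappa>0$. For even $k$ we have $b_k=0$, so \eqref{eq:master} gives $B[\kappa^{2s}e_{2k}](\kappa)=0$ for all $k\in\Z$. The span of the $e_{2k}$ is an algebra which contains the constants and is closed under conjugation. It separates the points of $S'$, since $e_2(s)=e_2(s')$ with $s\neq s'$ in $(0,1)$ forces $|s-s'|=1/2$. By the Stone--Weierstrass theorem, the functions $\kappa^{2s}e_{2k}$ span a dense subspace of $C(S')$. Hence $B[\varphi](\kappa)=0$ for every $\varphi\in C(S)$.

Now fix $\varphi$ and let $\kappa$ vary. The entire function $\zeta\mapsto\int g(\zeta,x-y)\,d\nu_\varphi(x)$ vanishes on the real axis, and hence at $\log\kappa+i\pi$. By \eqref{eq:monodromy}, $b_1\kappa^{n-2}A[\varphi](\kappa)=0$. Lemma~\ref{lem:A} finishes the proof.
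\end{proof}

In even dimensions the Green function never returns to its original value. The factor $k$ that it acquires acts as a derivative with respect to the order, and we remove it by integration.

\begin{lemma}\label{lem:even}
If $n$ is even, then $\nu=0$.
\end{lemma}

\begin{proof}
Fix $y\in V$ and let $d=\operatorname{dist}(y,D)$. Since $b_k=kb_1$ and $ke_k=e_k'/(2\pi i)$, equation \eqref{eq:master} shows that
\begin{equation}\label{eq:P}
B[\kappa^{2s}P](\kappa)+\frac{b_1}{2\pi i}\,\kappa^{n-2}A[\kappa^{2s}P'](\kappa)=0
\end{equation}
for every trigonometric polynomial $P$ of period $1$. The length of $S$ is less than $1$, so each $P\in C^1(S)$ has a $C^1$ extension of period $1$. The Fej\'er means of the extension converge to it in $C^1$. Thus \eqref{eq:P} holds for every $P\in C^1(S)$.

Given $\varphi\in C(S)$ and $\kappa\ge1$, choose
\[
P(s)=\int_{s_-}^s\kappa^{-2\sigma}\varphi(\sigma)\,d\sigma .
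\]
Then $\kappa^{2s}P'=\varphi$ and $|\kappa^{2s}P|\le\kappa^2\|\varphi\|_\infty$ on $S$. By \eqref{eq:P} and \eqref{eq:Gbound},
\[
|A[\varphi](\kappa)|\le C\|\varphi\|_\infty\,\kappa^{3-n}e^{-d\kappa/2},\qquad\kappa\ge1 .
\]
On the other hand, $A[\varphi]$ extends to an even entire function with $|A[\varphi](\kappa)|\le Ce^{d'|\re\kappa|}$, where $d'=\max_{x\in D}|x-y|$. It is therefore of exponential type and bounded on both coordinate axes. By the Phragm\'en--Lindel\"of theorem it is bounded in each quadrant, and so it is constant. The constant is zero, because $A[\varphi](\kappa)\to0$ as $\kappa\to+\infty$. Lemma~\ref{lem:A} applies again.
\end{proof}

The resonance disappears if $V$ is not enclosed by $D$.

\begin{lemma}\label{lem:exterior}
If $n\ge2$ and $V$ meets the unbounded component of $\R^n\setminus D$, then $\nu=0$.
\end{lemma}

\begin{proof}
For $\kappa>0$ the function $\Phi(\cdot,\log\kappa)$ solves $\Delta\Phi=\kappa^2\Phi$ outside $D$, and so it is real analytic there. By Lemma~\ref{lem:Phi} it vanishes on the unbounded component. As $n\ge2$, this component contains all points of large modulus.

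Let $\omega\in\mathbb S^{n-1}$. From $K_\ell(w)\sim\sqrt{\pi/(2w)}\,e^{-w}$ we get $G_\kappa(x-r\omega)/G_\kappa(r\omega)\to e^{\kappa\omega\cdot x}$ as $r\to\infty$, uniformly for $x\in D$. Hence
\[
\int e^{2s\zeta}\exp(e^\zeta\omega\cdot x)\,d\tnu(x,s)=0
\]
for real $\zeta$, and then for all $\zeta\in\C$. Take $\zeta=\log\kappa+i\pi k$ and replace $\omega$ by $(-1)^k\omega$. This gives
\[
\int\kappa^{2s}e_k(s)\,e^{\kappa\omega\cdot x}\,d\tnu(x,s)=0,\qquad k\in\Z .
\]
The $e_k$ separate the points of $S$, so the Stone--Weierstrass theorem allows us to replace $\kappa^{2s}e_k$ by any $\varphi\in C(S)$. Thus $\int e^{\xi\cdot x}d\nu_\varphi(x)=0$ for all real $\xi\ne0$. This function of $\xi$ is entire, so the Fourier transform of $\nu_\varphi$ vanishes.
\end{proof}

Together these lemmas prove the main result of the section.

\begin{theorem}[Separation theorem]\label{thm:separation}
Let $D\subset\R^n$ and $S'\subset S$ be compact, and let $\nu$ be a finite signed Borel measure on $D\times S'$. Suppose that
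\[
\int j_s(x-y)\,d\nu(x,s)=0
\]
for all $y$ in a nonempty open set $V\subset\R^n\setminus D$. Then $\nu=0$ in each of the following cases:
\begin{itemize}
\item[(a)] $n$ is even;
\item[(b)] $S'$ is non-resonant;
\item[(c)] $n\ge3$ and $V$ meets the unbounded component of $\R^n\setminus D$.
\end{itemize}
\end{theorem}

Half-integer differences are also excluded in odd dimensions in \cite{FL}. The next result shows that the restriction is necessary.

\begin{proposition}\label{prop:resonance}
Let $n$ be odd and let $s,s+\frac12\in S$. There are nonzero radial functions $g_1,g_2\in C_c^\infty(\{1<|x|<2\})$ such that $j_s*g_1+j_{s+1/2}*g_2=0$ in the unit ball.
\end{proposition}

\begin{proof}
Write $n=2k+1$ and $U=j_s*g_1+j_{s+1/2}*g_2$. Use the first line of \eqref{eq:bal} and the variable $t=\log|x|^2$. This gives
\[
\Delta^mU(0)=4^m\,\Gamma(m+s+\tfrac12)\,\Gamma(m+s+1)\sum_{p=1}^2P_p(m)\int e^{-mt}h_p(t)\,dt .
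\]
Here $h_p$ is the radial profile of $g_p$ multiplied by a smooth positive function that does not depend on $m$, and
\[
P_1(m)=\frac{\Gamma(m+s+\frac12+k)}{\Gamma(m+s+\frac12)},\qquad
P_2(m)=(m+s+\tfrac12)\,\frac{\Gamma(m+s+1+k)}{\Gamma(m+s+1)}
\]
are nonzero polynomials. Take a nonzero $h\in C_c^\infty(0,\log4)$, and choose $g_1,g_2$ so that $h_1=P_2(\partial_t)h$ and $h_2=-P_1(\partial_t)h$. Neither function is zero, since $h$ has compact support. Integration by parts gives $\Delta^mU(0)=0$ for all $m$. As $U$ is radial and real analytic in the unit ball, it vanishes there.
\end{proof}

\section{Determining the order}\label{sec:inverse}

We now compare two media $(\Omega_p,\mu^p,q_p)$, $p=1,2$, and attach the index $p$ to all the associated objects. Equalities between sets are understood up to null sets.

\begin{definition}\label{def:admissible}
The pair of media is \emph{admissible} if at least one of the following holds:
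\begin{itemize}
\item[(a)] $n$ is even;
\item[(b)] one non-resonant set $S'$ carries all the measures $\mu^p_x$, $x\in\Omega_p\cup O$, $p=1,2$;
\item[(c)] $n\ge3$, and $O$ and $W$ lie in the unbounded component of $\R^n\setminus(\overline\Omega_1\cup\overline\Omega_2)$.
\end{itemize}
\end{definition}

By Remark~\ref{rem:models}, \emph{every} pair of media of type (M1) is admissible.

\begin{lemma}\label{lem:interior}
Let two regular media form an admissible pair, and let $u_p$ be the solution with excitation $f_p\in C_c^\infty(O)$. If $\Lambda_1f_1=\Lambda_2f_2$ on $W$, then $u_1=u_2$ almost everywhere in $\R^n$. Moreover, $\mu^1_x=\mu^2_x$ for almost every $x$ with $u_1(x)\ne0$.
\end{lemma}

\begin{proof}
Put $D=\overline\Omega_1\cup\overline\Omega_2\cup\overline O$. The measures $d\nu_p=u_p(x)\,d\mu^p_x(s)\,dx$ on $D\times S$ are finite, because $u_p\in L^2$. By \eqref{eq:data}, the function $U$ associated with $\nu=\nu_1-\nu_2$ vanishes on $W$.

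Each case of Definition~\ref{def:admissible} gives the corresponding case of Theorem~\ref{thm:separation}. For (c), note that a connected open set in $\R^n$, $n\ge2$, stays connected when a closed ball contained in it is removed. Thus $\nu_1=\nu_2$. In particular, for almost every $x$,
\[
u_1(x)\int s^m\,d\mu^1_x(s)=u_2(x)\int s^m\,d\mu^2_x(s),\qquad m=0,1,2,\dots,
\]
where a side is read as zero outside $\Omega_p\cup O$. The case $m=0$ gives $u_1=u_2$. Where this common value is nonzero, $\mu^1_x$ and $\mu^2_x$ have the same moments. They are measures on a compact interval, so they coincide.
\end{proof}

\begin{theorem}[Uniqueness from one measurement]\label{thm:single}
Let two coercive media form an admissible pair. Let $f_1,f_2\in C_c^\infty(O)$ be nonnegative and not identically zero, and suppose that
\[
\Lambda_1f_1=\Lambda_2f_2\quad\text{on }W .
\]
Then $f_1=f_2$, $\Omega_1=\Omega_2=:\Omega$, and $\mu^1_x=\mu^2_x$ for almost every $x\in\Omega$. If both media follow the same one of the models {\rm(M1)--(M3)}, then also $\rho^1=\rho^2$, $J_1=J_2$ and $q_1=q_2$ almost everywhere.
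\end{theorem}

\begin{proof}
By Lemma~\ref{lem:interior}, $u_1=u_2=:u$. Restricting to $O$ gives $f_1=f_2$. By Theorem~\ref{thm:direct}, $\Omega_p=\{u>0\}\setminus O$ for $p=1,2$. Hence the domains agree, and Lemma~\ref{lem:interior} gives $\mu_x^1=\mu_x^2$ almost everywhere in $\Omega$.

In the three models, Remark~\ref{rem:models} now gives $\rho^1=\rho^2$ and $J_1=J_2$. Subtracting the two weak formulations, we find
\[
\int(q_1-q_2)\,u\,\phi\,dx=0,\qquad\phi\in C_c^\infty(\Omega_1\cap\Omega_2).
\]
Since $u>0$ almost everywhere in $\Omega$, it follows that $q_1=q_2$.
\end{proof}

Taking $\rho_x=\delta_{s(x)}$ in (M1) gives the result announced in the introduction.

\begin{corollary}
Let $n\ge1$. Let $J$ be the kernel \eqref{eq:varorder}, where $s:\R^n\to S$ is measurable and equal to $s_0$ outside $\Omega$, and let $q\in L^\infty(\Omega)$ be nonnegative. Then $\Lambda f|_W$, for any one nonzero $f\in C_c^\infty(O)$ with $f\ge0$, determines $s$, $q$ and $\Omega$.
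\end{corollary}

With more excitations we need neither a sign condition nor a model for the interior kernel. The additional ingredient is a density lemma.

\begin{lemma}\label{lem:runge}
For each medium in an admissible pair, $\{Tf:f\in C_c^\infty(O)\}$ is dense in $L^2(\Omega)$.
\end{lemma}

\begin{proof}
Let $h\in L^2(\Omega)$ be orthogonal to every $Tf$, and put $d\nu=h(x)\,d\mu_x(s)\,dx$ on $\overline\Omega\times S$. By \eqref{eq:T}, the associated function $U$ vanishes on $O$. Theorem~\ref{thm:separation} gives $\nu=0$, and integrating in $s$ gives $h=0$.
\end{proof}

\begin{theorem}[Uniqueness from all excitations]\label{thm:many}
Let two regular media form an admissible pair, and suppose that $\Lambda_1f=\Lambda_2f$ on $W$ for all $f\in C_c^\infty(O)$. Then $\Omega_1=\Omega_2=:\Omega$ and $J_1=J_2$ almost everywhere on $\Omega\times\Omega$. For almost every $x\in\Omega$ we have $\mu^1_x=\mu^2_x$ and
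\begin{equation}\label{eq:killing}
q_1(x)+\int_{\R^n\setminus\Omega}J_1(x,y)\,dy=q_2(x)+\int_{\R^n\setminus\Omega}J_2(x,y)\,dy .
\end{equation}
In particular $q_1=q_2$ if both media follow the same one of the models {\rm(M1)--(M3)}.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:interior} and Theorem~\ref{thm:direct},
\begin{equation}\label{eq:RT}
R_1T_1f=R_2T_2f\quad\text{in }L^2(\R^n),\qquad f\in C_c^\infty(O).
\end{equation}
The functions $R_pT_pf$ are dense in $L^2(\Omega_p)$, by Lemma~\ref{lem:runge} and the density of the range of $R_p$. Hence $L^2(\Omega_1)=L^2(\Omega_2)$ as subspaces of $L^2(\R^n)$, and the domains agree.

Choose a sequence $f_k$ for which the functions $R_1T_1f_k$ are dense in $L^2(\Omega)$. At almost every $x\in\Omega$ at least one of them is nonzero. Lemma~\ref{lem:interior} therefore gives $\mu^1_x=\mu^2_x$ almost everywhere in $\Omega$, and $T_1=T_2$ by \eqref{eq:T}. Now \eqref{eq:RT} and Lemma~\ref{lem:runge} show that $R_1=R_2$. The two self-adjoint operators coincide, and so do their closed forms.

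Thus $\E_1(\phi,\psi)=\E_2(\phi,\psi)$ for $\phi,\psi\in C_c^\infty(\Omega_1\cap\Omega_2)$. Taking disjoint supports and using \eqref{eq:disjoint}, we get $J_1=J_2$ almost everywhere on $\Omega\times\Omega$. The integrals over $\Omega\times\Omega$ then cancel from $\E_1-\E_2$. What remains is the integral of $\phi\psi$ against the difference of the two sides of \eqref{eq:killing}, which proves that identity. The last assertion follows from Remark~\ref{rem:models}.
\end{proof}

For a constant order, any nonzero excitation determines a continuous potential \cite{GRSU}. This is no longer true when the order varies, so the condition $f\ge0$ in Theorem~\ref{thm:single} cannot simply be omitted.

\begin{proposition}\label{prop:sign}
There are a ball $\Omega$, an order $s$ that is real analytic in $\Omega$ and equal to $s_0$ outside $\Omega$, and a nonzero $f\in C_c^\infty(O)$, such that $f=Lf=0$ in $\Omega$ for the kernel \eqref{eq:varorder}. Consequently $u=f$ solves \eqref{eq:model} for every $q$, and $\Lambda f$ does not depend on $q$.
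\end{proposition}

\begin{proof}
Place the origin outside $\overline O\cup\overline W$. Since $\log|y|$ is not constant on $O$, there is $f\in C_c^\infty(O)$ with
\[
\int f(y)|y|^{-n-2s_0}\,dy=0,\qquad\int f(y)|y|^{-n-2s_0}\log|y|\,dy\ne0 .
\]
The function $F(x,\sigma)=\int f(y)|x-y|^{-n-s_0-\sigma}\,dy$ is real analytic near $(0,s_0)$. It satisfies $F(0,s_0)=0$ and $\partial_\sigma F(0,s_0)\ne0$. The implicit function theorem gives a small ball $\Omega$ about the origin and a function $s$, real analytic near $\overline\Omega$ and with values in $S$, such that $F(x,s(x))=0$. Redefine $s=s_0$ outside $\Omega$. For $x\in\Omega$ we then have
\[
Lf(x)=-Tf(x)=-c_{(s(x)+s_0)/2}\,F(x,s(x))=0 .\qedhere
\]
\end{proof}

Only the values of $s$ on $\Omega\cup O$ enter this computation. We may therefore extend $s$ smoothly instead, and the unique continuation property fails for a smooth order as well.

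\begin{remark}
Suppose that the total masses of the $\mu_{x,y}$ are unknown and merely lie between two positive constants, as happens in the presence of a fractional conductivity. Section~\ref{sec:direct} is unchanged, and the proof of Lemma~\ref{lem:interior} determines $u(x)\mu_x$. Under the other hypotheses of Theorem~\ref{thm:single}, one measurement therefore still determines $\Omega$ and the normalized measures $\mu_x/\mu_x(S)$. In particular, it determines a variable order.
\end{remark}

\begin{remark}
Our results concern uniqueness only. The proof continues the data analytically around a branch point infinitely many times, and we have not derived a stability estimate from it. We have also used throughout that the measuring devices lie in a homogeneous material. Proposition~\ref{prop:sign} shows that unique continuation can fail on an open set where the order varies, so measurements taken on such a set would call for a different argument.
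\end{remark}

\section*{Appendix}

We record the classical results that were used.

The first two are formulas for the modified Bessel functions; see \cite[10.43.19, 10.34.2, 10.34.5]{DLMF}. For real $\ell$ and $a>|\ell|$,
\begin{equation}\label{eq:mellin}\tag{A.1}
\int_0^\infty t^{a-1}K_\ell(t)\,dt=2^{a-2}\,\Gamma\Big(\frac{a-\ell}2\Big)\Gamma\Big(\frac{a+\ell}2\Big).
\end{equation}
For $k\in\Z$ and $w>0$,
\begin{equation}\label{eq:cont}\tag{A.2}
K_\ell(we^{i\pi k})=e^{-i\pi k\ell}K_\ell(w)-\pi i\,\frac{\sin\pi k\ell}{\sin\pi\ell}\,I_\ell(w),
\end{equation}
where the quotient is replaced by its limit if $\ell$ is an integer.

The remaining two can be found in \cite{Rudin} and \cite{Boas}, respectively.

\medskip
\noindent\textbf{Theorem} (Stone--Weierstrass).
\emph{Let $X$ be a compact metric space. A subalgebra of $C(X;\C)$ that contains the constants, separates points and is closed under complex conjugation is dense in the uniform norm.}

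\medskip
\noindent\textbf{Theorem} (Phragm\'en--Lindel\"of).
\emph{Let $F$ be holomorphic in a quadrant and continuous on its closure, with $|F(w)|\le Ce^{C|w|}$. If $F$ is bounded on the two boundary rays, then it is bounded in the quadrant.}

\end{document}
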